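\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{The effect of a cutoff on pushed and bistable fronts with nonlocal dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, with proofs, the shift in the speed of pushed and bistable fronts caused by a small cutoff $\epsilon$ when the dispersal is a symmetric combination of diffusion and jumps. For exponentially decaying jumps the shift is a fractional power of $\epsilon$. Its coefficient is given by a Wiener--Hopf integral, except for bistable fronts beyond an explicit threshold, where the rescaled profile develops a plateau and the coefficient is given by a free boundary problem. For subexponential jumps, which include every fractional Laplacian, the shift of a bistable front is of order $\epsilon^2$ whatever the tail, with an explicit coefficient.
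\end{abstract}

\maketitle

\section{Introduction}

A population of $N$ particles cannot react at densities below $\epsilon=1/N$. Brunet and Derrida \cite{BrD} modeled this by switching off the reaction below $\epsilon$, and found that a pulled front slows down by an amount of order $(\ln\epsilon)^{-2}$. For pushed and bistable fronts the shift is a power of $\epsilon$ \cite{KNS,MCZ}.

For $u_t=u_{xx}+f(u)$, Benguria, Depassier and Haikala \cite{BDH} derived the law $\delta c\propto-f'(0)\epsilon^{1+\lambda}$ for arbitrary $f$ from a variational principle and the Feynman--Hellmann theorem. Their coefficient needs a correction, because the cutoff deforms the edge of the front at leading order. Rigorous asymptotics were obtained by geometric desingularization for bistable \cite{DPK}, degenerate \cite{P} and pushed \cite{DK} fronts, and more recently with Burgers advection \cite{PPS}. The corrected coefficient for general $f$ was given in \cite{BD14}, by combining the variational principle with a matching argument.

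These results rest on the phase plane of the front, which is not available when particles jump. For such dispersal, cutoff and finite population effects have been studied for Fisher fronts \cite{BrD,CK,BH} and in a solvable model with a pushed regime \cite{BrD26}. We know of no general formula for pushed or bistable fronts.

Here we obtain one for
\begin{equation}
u_t=Lu+f(u)\Theta(u-\epsilon),\qquad
Lu=Du_{xx}+\frac12\int[u(x+y)+u(x-y)-2u(x)]\,J(dy),
\end{equation}
where $\Theta$ is the step function. This covers ordinary diffusion, lattices, convolution kernels and L\'evy flights. We prove that
\[
\delta c\sim\left\{\begin{array}{ll}
-K\,I\,f'(0)\,\epsilon^{1+\lambda}&\mbox{for exponential tails, } f'(0)\neq0,\\
-K\,f(\epsilon)/(p\mu)&\mbox{for exponential tails, } f(u)\sim bu^p,\ p\ge2,\\
-\frac12M\,f'(0)\,\epsilon^2&\mbox{for subexponential tails, } f'(0)<0,
\end{array}\right.
\]
where $\sim$ means that the ratio tends to one. The constants $K$ and $M$ depend only on the front without cutoff, while $I$, $\lambda$ and $\mu$ depend only on $L$, $f'(0)$ and the speed of that front. The exponent $1+\lambda$ is the one suggested by matching modes as in \cite{KNS}. The factor $I$ for general dispersal, the plateau threshold described below and the quadratic law appear to be new. For $J=0$ we recover the formulas of \cite{BD14}.

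\section{Speed of the fronts}

\subsection{Hypotheses and results}

Let $D\ge0$, let $J$ be a symmetric measure with $\int\min(1,y^2)J(dy)<\infty$, and let $L\ne0$. Write $L_c=L+c\,\partial_x$. We assume $f\in C^2[0,1]$, $f(0)=f(1)=0$ and $f'(1)<0$, and we put $r=f'(0)$. Equations hold in the sense of distributions.

The front without cutoff is taken as given. It is a continuous nonincreasing $U_0$ with
\[
L_{c_0}U_0+f(U_0)=0,\qquad U_0(-\infty)=1,\quad U_0(+\infty)=0,\qquad c_0>0 .
\]
See \cite{BFRW,MP,GZ} for existence theorems. We work under one of two hypotheses.

\medskip\noindent
(E) \emph{Exponential tails.} The convex function
\[
\Delta(z)=\Lambda(z)-c_0z+r,\qquad \Lambda(z)=Dz^2+\int(\cosh zy-1)J(dy),
\]
has two real zeros $\nu<\mu$ and is finite slightly beyond $\mu$. If $r\ge0$ the front is pushed, in the sense that $U_0=O(e^{-\sigma x})$ at $+\infty$ for some $\sigma>\nu$ (see \cite{WXZ} for this characterization). If $r=0$, then $f'(u)\sim pbu^{p-1}$ as $u\to0$, with $b\ne0$ and $p\ge2$.

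\medskip\noindent
(S) \emph{Subexponential tails.} Here $r<0$, $\bar J(x)=J((x,\infty))$ is positive, and the normalized restriction of $J$ to $(1,\infty)$ is subexponential. This means that the tail of its convolution square is asymptotic to twice its own tail. Power law, lognormal and stretched exponential tails are examples \cite{FKZ}.

\medskip
Under (E) set $\lambda=-\nu/\mu$. Then $-1<\lambda<0$ if $r>0$, and $0<\lambda<1$ if $r<0$. Throughout we fix
\[
\theta=0\quad\mbox{if } r<0,\qquad \nu<\theta<(\mu+\nu)/2\quad\mbox{if } r\ge0 .
\]

A \emph{front with cutoff} is a continuous nonincreasing $U$ with $U(-\infty)=1$, $U(+\infty)=\ell$ and
\begin{equation}
L_cU+\beta f(U)=0,\qquad \beta=1\mbox{ on }\{U>\epsilon\},\quad\beta=0\mbox{ on }\{U<\epsilon\}.
\label{cut}
\end{equation}
On $\{U=\epsilon\}$ we take $\beta=0$ if $f(\epsilon)>0$. If $f(\epsilon)<0$ we allow $\beta(x)\in[0,1]$ there, which is what smoothing the step produces. We set $\ell=0$ if $\int_1^\infty yJ(dy)<\infty$ and $\ell=\epsilon$ otherwise. We shall see that in the second case a profile cannot fall below $\epsilon$.

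Let $\phi=-U_0'$ and $V=f'(U_0)$. Lemmas 2 and 3 show that there is a unique $\psi>0$ with
\[
L\psi-c_0\psi'+V\psi=0,\qquad e^{-\theta x}\psi\in L^1,\qquad\int\psi\phi\,dx=1,
\]
and that under (E) $U_0\sim Ae^{-\mu x}$ and $\psi\sim Be^{\nu x}$ at $+\infty$, with $A,B>0$. Define
\[
K=BA^{-\lambda}\quad\mbox{under (E)},\qquad M=\int\psi\,dx\quad\mbox{under (S)}.
\]
Under (E), let $\Delta_0=\Delta-r$. Let $\Sigma$ be the nonempty open interval of positive numbers on which $\Delta$ and $\Delta_0$ are both negative. For $\sigma\in\Sigma$ and ${\rm Re}\,z\ne\sigma$ put
\begin{equation}
E(z)=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}\ln\frac{\Delta(\zeta)}{\Delta_0(\zeta)}\,\frac{d\zeta}{\zeta-z},
\qquad I_*=\frac{e^{E(\nu)+\lambda E(\mu)}}{\mu-\nu},
\label{WH}
\end{equation}
with the principal logarithm.

Finally, let $X_t$ be the L\'evy process generated by $L$. For $r<0$ under (E), define
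\begin{equation}
k(x)\,dx=\int_0^\infty\frac{1-e^{rt}}{t}\,\mathbb P(X_t-c_0t\in dx)\,dt,\qquad
S=\lim_{\delta\to0}\ \mathop{\rm ess\,sup}_{|x|<\delta}k(x).
\label{S}
\end{equation}

\begin{theorem}
Under (E) or (S), for all small $\epsilon$ there is a front with cutoff, and all such fronts have the same speed $c_0+\delta c$.
\end{theorem}

\begin{theorem}
Assume (E).

(i) If $r>0$, then $\delta c\sim-KI_*\,r\,\epsilon^{1+\lambda}$.

(ii) If $r=0$, then $\delta c\sim-Kf(\epsilon)/(p\mu)$.

(iii) If $r<0$, there is a unique continuous $W\ge0$ with
\begin{equation}
L_{c_0}W+r\beta W=0,\qquad W-e^{-\mu x}\mbox{ bounded},\qquad W(+\infty)=0,
\label{inner}
\end{equation}
where $0\le\beta\le1$, $\beta=1$ on $\{W>1\}$ and $\beta=0$ on $\{W<1\}$. Moreover,
\begin{equation}
\delta c\sim-KI\,r\,\epsilon^{1+\lambda},\qquad I=\int e^{\nu x}(1-\beta)W\,dx>0 .
\label{I}
\end{equation}
If $S\le\mu$, then $I=I_*$. If $S>\mu$, then $W=1$ on an interval of positive length.
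\end{theorem}

\begin{theorem}
Under (S), $\delta c\sim\frac12M|r|\epsilon^2$.
\end{theorem}

\subsection{Preliminaries}

We collect some facts on $Y_t=X_t+ct$ for $c>0$. The process $X$ stays in any neighborhood of $0$ for any finite time with positive probability. Indeed, by symmetry, on each short time step its increment stays small and ends pointing towards the origin with probability at least $1/4$. Also, $X_t$ is unbounded below. Hence the kernel of the resolvent
\[
R^c_qg(x)=\int_0^\infty e^{-qt}\,\mathbb E\,g(x+Y_t)\,dt,\qquad q>0,
\]
has full support.

The Fourier transform of this kernel is bounded by $(q^2+c^2\xi^2)^{-1/2}$. So the kernel lies in $L^1\cap L^2$. It is continuous in $c$ in $L^2$, and then in $L^1$ by Scheff\'e's lemma. The operator $R_q^c$ inverts $q-L_c$ on bounded functions, and it maps bounded sets to equicontinuous sets.

Extend $f$ as a $C^2$ function to a neighborhood of $[0,1]$ and fix $q>1+\max|f'|$. We write $R^c=R^c_q$ and $R=R^{c_0}$, and $R^*$ denotes the adjoint of $R$.

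Under (E) we have
\[
{\rm Re}\,\Lambda(\sigma+i\xi)=\Lambda(\sigma)-\Psi,\qquad \Psi=D\xi^2+\int\cosh\sigma y\,(1-\cos\xi y)J(dy),
\]
and $|{\rm Im}\,\Lambda|\le C\sqrt\Psi$ by the Schwarz inequality. Therefore $|\Delta|\ge|\xi|/C$ for large $|\xi|$, and $\nu,\mu$ are the only zeros of $\Delta$ in a strip slightly wider than $\nu\le{\rm Re}\,z\le\mu$. The same bound shows that the above properties of the kernel persist with the weight $e^{-\sigma y}$, $0\le\sigma\le\mu$.

For $\nu<\sigma<\mu$ we have $Re^{-\sigma x}=e^{-\sigma x}/(q+r-\Delta(\sigma))$. Hence, for small $\delta$ and $c-c_0$,
\begin{equation}
(q+r+\delta)R^c\ \mbox{ is a contraction in the norm }\sup|d(x)|e^{\sigma x}.
\label{contr}
\end{equation}
For $d$ and $g$ of finite norm, iteration gives
\begin{equation}
d\le R^c[(q+r)d+g]\ \Longrightarrow\ d\le G^cg,\qquad G^c=\sum_{n\ge0}(q+r)^n(R^c)^{n+1},
\label{green}
\end{equation}
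and likewise with equalities. The positive operator $G=G^{c_0}$ multiplies the transform $\hat g(z)=\int e^{zx}g\,dx$ by $-1/\Delta(z)$.

\begin{lemma}
Let $d$ be bounded and continuous, and let $c>0$.

(a) If $L_cd\le0$ on $\{d<0\}$ and $\liminf_{|x|\to\infty}d\ge0$, then $d\ge0$.

(b) Let $d\ge0$ on $\mathbb R$ and $L_cd\le Cd$ on an open interval. If $d$ vanishes at a point $x_0$ of the interval, it vanishes on the part of the interval to the right of $x_0$.
\end{lemma}

\pf We use Dynkin's formula, applied first to mollifications of $d$. In (a), stopping $x+Y_t$ when it leaves the bounded set $\{d<-\delta\}$ gives $d\ge-\delta$ for every $\delta>0$. In (b), $e^{-Ct}d(x_0+Y_t)$, stopped on leaving a compact subinterval, is a nonnegative supermartingale starting from $0$. So it vanishes, and $Y_t$ follows $ct$ arbitrarily closely with positive probability.\fin

\subsection{The front without cutoff}

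Results similar to the next two lemmas are known for particular operators \cite{MP,ZR,GZ}. Let $\omega=\min(1,e^{-\theta x})$, and let $\mathcal B$ be the space of continuous $v$ with $\|v\|=\sup|v|/\omega<\infty$. Put $Q=(q+V)R$.

\begin{lemma}
The function $\phi$ is positive and belongs to $\mathcal B$. Under (E), $\phi=O(e^{-\sigma x})$ for all $0\le\sigma<\mu$. The function $\psi$ exists and is unique and continuous, $e^{-\theta x}\psi$ is bounded, and $\psi=R^*[(q+V)\psi]$. The map
\[
T(v,s)=\big(v-Qv+s\phi,\ v(0)\big)
\]
is an isomorphism of $\mathcal B\times\mathbb R$.
\end{lemma}

\pf Differentiating $U_0=R[qU_0+f(U_0)]$ gives $\phi=R[(q+V)\phi]$, at first for the measure $-dU_0$. Thus $\phi$ is in $L^1$, then in $L^2$, and then bounded and continuous. It is positive because the kernel has full support. If $r\ge0$, the same argument with a weight shows that $e^{\sigma x}\phi$ is bounded for some $\sigma>\nu$. The function $\Phi=(q+V)\phi$ satisfies $Q\Phi=\Phi$.

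Since $V(-\infty)<0$ and $V(+\infty)=r$, we have $\limsup_{|x|\to\infty}Q\omega/\omega<1$. Take a continuous $\chi$ of compact support, with $0\le\chi\le1$ and $\chi=1$ on a large interval. Then $Q_0=(1-\chi)Q$ is a contraction on $\mathcal B$, and $\chi Q$ is compact. For a large enough interval $Q_0$ is also a contraction for the weight $e^{-\theta x}$. Under (E) the same holds for $\min(1,e^{-\sigma x})$, for any given $\sigma\ge0$ in $(\nu,\mu)$. The series $\Phi=\sum Q_0^n(\chi\Phi)$ now gives the bounds on $\phi$.

The operator $1-Q$ is Fredholm of index zero and has a kernel, so some functional $\psi\ne0$ satisfies $\psi Q=\psi$. From $\psi=\psi\chi Q\sum Q_0^n$, it is a signed measure which integrates $\omega$ and $e^{-\theta x}$. It has a density because $\psi=R^*[(q+V)\psi]$. Integrating $|\psi|\le R^*[(q+V)|\psi|]$ against $\Phi$ gives equality, so we may take $\psi\ge0$. As for $\phi$, the function $e^{-\theta x}\psi$ is then bounded, continuous and positive.

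If $Qv=v$, then $Q|v|\ge|v|$, and integration against $\psi$ gives equality. So the positive and negative parts of $v$ are fixed by $Q$, and each is zero or everywhere positive. The kernel and cokernel of $1-Q$ are therefore spanned by $\Phi$ and $\psi$. If $T(v,s)=0$, integration against $\psi$ gives $s=0$, and then $v(0)=0$ gives $v=0$. As $T$ has index zero, it is invertible.\fin

\begin{lemma}
As $x\to+\infty$, under (E) we have $U_0\sim Ae^{-\mu x}$ and $\psi\sim Be^{\nu x}$ with $A,B>0$. Under (S) we have $U_0(x)\sim\bar J(x)/|r|$ and $\int_x^\infty\psi\sim MU_0(x)$.
\end{lemma}

\pf Assume (E). Then $U_0=Gg$ with $g=f(U_0)-rU_0=O(U_0^2)$. The transform $\hat g$ is analytic for $0<{\rm Re}\,z<2\mu$ and square integrable on vertical lines. Since $1/\Delta=O(1/|z|)$, we may move the inversion contour of $-\hat g/\Delta$ across the simple pole $\mu$. This gives $e^{\mu x}U_0\to A$. Likewise $\psi=G^*[(V-r)\psi]$ with $V-r=O(e^{-\mu x})$. Since $\theta-\mu<\nu$, the contour can be moved from $\theta$ across $\nu$, and $e^{-\nu x}\psi\to B$.

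To show $A>0$, put $a=f(U_0)/U_0$. For small $\delta$, let $\zeta$ be the positive part of $e^{-\mu x}(1+e^{-\delta x}-e^{-2\delta x})$. Then
\[
R[(q+a)\zeta]\ge e^{-\mu x}\Big(1+\frac{q+r}{q+r-\Delta(\mu+\delta)}\,e^{-\delta x}-Ce^{-2\delta x}\Big),
\]
which exceeds $\zeta$ for $x\ge x_1$, with $x_1$ large. Choose $\kappa>0$ with $\kappa\zeta\le U_0$ on $x\le x_1$. The function $d=(\kappa\zeta-U_0)_+$ satisfies $d\le R[(q+a)d]$, and $a$ is close to $r$ on its support. By (\ref{contr}), $d=0$, so $A\ge\kappa$. The same argument with $R^*$, $V$ and $e^{\nu x}$ in place of $R$, $a$ and $e^{-\mu x}$ gives $B>0$.

Assume (S). We use three standard facts \cite{FKZ}. A subexponential tail satisfies $\bar J(x+y)\sim\bar J(x)$ for fixed $y$. It is unchanged asymptotically by adding an independent variable with an exponential moment. A sum of a geometric number of independent copies has its tail multiplied by the mean number of terms.

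At an independent exponential time of rate $\kappa$, $\pm Y$ has the form $Z_0+\sum_{i\le n}(\xi_i+Z_i)$, with all variables independent. The $\xi_i$ are the jumps of modulus above $1$, the $Z_i$ have an exponential moment, and $n$ is geometric with mean $2\bar J(1)/\kappa$. Both tails of the kernel of $R_\kappa^{c_0}$ are thus asymptotic to $\bar J/\kappa^2$.

Let $u$ be $\phi$ or $\psi$. For every $\kappa>0$, $u$ is the convolution of $(\kappa+V)u$ with this kernel or its reflection. In particular $\int Vu=0$. For $\kappa<|r|$ and $x_1$ large, discarding the part $x>x_1$ of $(\kappa+V)u$ increases the convolution. By dominated convergence,
\[
\limsup_{x\to\infty}\frac{1}{\bar J(x)}\int_x^\infty u\le\frac1{\kappa^2}\int_{-\infty}^{x_1}(\kappa+V)u ,
\]
and the right side tends to $\kappa^{-1}\int u$ as $x_1\to\infty$. Taking $\kappa>|r|$ gives the corresponding lower bound. Now let $\kappa\to|r|$.\fin

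\subsection{The front with cutoff}

We prove Theorem 1, beginning with a version of the sliding method \cite{BN}. Consider a reaction $F$, possibly multivalued at $\epsilon$, and numbers $\ell<\delta_0<\delta_1<\delta_2<1$. Assume that $F$ is nonincreasing for $u\le\delta_1$ and for $u\ge\delta_2$. Assume also that $F(u)+qu$ is single valued and nondecreasing for $u>\delta_0$. The reaction in (\ref{cut}) qualifies, with $\delta_1=\epsilon/2$ if $f(\epsilon)>0$ and with a small fixed $\delta_1$ if $f(\epsilon)<0$.

\begin{lemma}
Let $U$ be a continuous solution of $L_cU+F(U)=0$ with limits $1$ and $\ell$, and let $c>0$. If $F$ is Lipschitz, then $U$ is nonincreasing. For general $F$, if $U$ is nonincreasing, then every continuous nonincreasing solution with these limits has speed $c$.
\end{lemma}

\pf Take solutions $U_1,U_2$ with reaction terms $g_1,g_2$. For the first claim $U_1=U_2=U$ and $c_1=c_2=c$. For the second, suppose that both are nonincreasing, with speeds $c_1>c_2$ and $c_1>0$. The difference $d_\tau=U_2(\cdot-\tau)-U_1$ satisfies
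\begin{equation}
L_{c_1}d_\tau=g_1-g_2(\cdot-\tau)+(c_1-c_2)U_2'(\cdot-\tau),
\label{slide}
\end{equation}
and the last term is nonpositive.

The set $\{U_1\ge\delta_1,\ U_2(\cdot-\tau)\le\delta_2\}$ is compact, and empty for large $\tau$. If $d_\tau\ge0$ on it, then $d_\tau\ge0$ everywhere by Lemma 1(a). Let $\tau_*$ be the least number such that $d_\tau\ge0$ for all $\tau\ge\tau_*$. By compactness, $d_{\tau_*}(x_0)=0$ at some $x_0$ with $U_1(x_0)\ge\delta_1$.

In the first case Lemma 1(b) gives $U(x-\tau_*)=U(x)$ for all $x\ge x_0$. Since $U(x_0)>\ell$, this forces $\tau_*=0$.

In the second case it gives $d_{\tau_*}=0$ on $(x_0,x_1)$, where $x_1$ is the first point with $U_1=\delta_0$. On this interval the left side of (\ref{slide}) is nonnegative and the reaction terms cancel. So $U_2(\cdot-\tau_*)=U_1$ is constant there, contradicting $\delta_0<\delta_1$.\fin

This proves uniqueness of the speed, once we have constructed a front with $c>0$. Put $\rho=\epsilon$ if $r<0$ and $\rho=\epsilon^{1-\theta/\mu}$ if $r\ge0$. Under (E) define $x_\epsilon$ by $Ae^{-\mu x_\epsilon}=\epsilon$, so that $\rho\,\omega(x_\epsilon)$ is a constant multiple of $\epsilon$.

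\emph{A truncated problem.} For $n\ge2$ let $\beta_n(u)$ be continuous, equal to $1$ for $u\ge\epsilon$, and linear on $[\epsilon-\epsilon/n,\epsilon]$. Below that interval let it equal $1/n$ if $r<0$, and $0$ if $r\ge0$. We look for
\[
c=c_0+s,\qquad U=U_0+w,\qquad w=R^cv,\qquad v(0)=0 .
\]
Put $N=f(U)-f(U_0)-Vw=O(w^2)$ and $h=(1-\beta_n(U))f(U)$. Let $\tilde h$ be $h$ truncated at $\pm C_1\rho\,\omega$, where $C_1$ is chosen below. The equation $L_cU+f(U)-\tilde h=0$ becomes
\begin{equation}
T(v,s)=\big((q+V)(R^c-R)v+N-\tilde h,\ 0\big).
\label{fix}
\end{equation}
On the ball $\|v\|+|s|\le2C_1\|T^{-1}\|\rho$, the right side has norm at most $(C_1+o(1))\rho$ as $\epsilon\to0$, uniformly in $n$. Applying $T^{-1}$ thus maps the ball into itself. The image is locally equicontinuous, because $v$ enters $Qv$ and the right side only through resolvents. This and the injectivity of $T$ make the map continuous for locally uniform convergence. The Schauder--Tychonoff theorem gives a solution.

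\emph{Removing the truncation.} Write $f(U)-\tilde h=aU$. The negative part of $U$ satisfies $U_-\le R^c[(q+a)U_-]$. Where $U<0$ we have $a\le r+o(1)$ if $r\ge0$, and $a\le r/(2n)$ if $r<0$. In both cases a contraction gives $U_-=0$.

Hence $|h|\le C\min(\epsilon,U)$ with $C$ independent of $C_1$. For $C_1$ large this gives $\tilde h=h$ everywhere if $r<0$, and on $x\le x_\epsilon$ if $r\ge0$. If $r=0$, then $|h|\le CU^2=o(\rho)\,\omega$ on $x\ge x_\epsilon$.

If $r>0$, then $\tilde h\ge0$, so
\[
w\le R^c[(q+r)w+g],\qquad g=(V-r)w+N-s\phi .
\]
Fix $\sigma$ with $\theta<\sigma<\min(2\theta,\mu)$. We have $|g|\le C'\rho\min(1,e^{-\sigma x})$, where $C'$ may depend on $C_1$. By (\ref{green}), $w\le C''\rho e^{-\sigma x}$. On $x\ge x_\epsilon$ this gives $U\le(C+o(1))\rho\,\omega$ with $C$ independent of $C_1$. So $\tilde h=h$ in every case, for $C_1$ large and $\epsilon$ small.

If $r=0$, then in fact $\|h\|\le C\epsilon^{p-1}\rho$. Returning to (\ref{fix}), we obtain in all cases
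\begin{equation}
\|w\|+|s|\le C\eta,\qquad \eta=\rho\,|f(\epsilon)|/\epsilon .
\label{est}
\end{equation}

\emph{Limits and monotonicity.} Since $f'(1)<0$ and $w$ is small, the equation $U=R^c[qU+\beta_n(U)f(U)]$ gives
\[
\limsup_{x\to-\infty}|1-U|\le\Big(1+\frac{f'(1)}{2q}\Big)\limsup_{x\to-\infty}|1-U| .
\]
So $U(-\infty)=1$. The same argument gives $U(+\infty)=0$ if $r<0$, and for $r\ge0$ this follows from (\ref{est}). By Lemma 4, applied to $F=\beta_nf$ with $\ell=0$, $U$ is nonincreasing.

Call this solution $U_n$ and let $n\to\infty$. Along a subsequence the speeds converge, $U_n$ converges locally uniformly, and $\beta_n(U_n)$ converges weakly$^*$. The limit $U$ is nonincreasing, satisfies (\ref{cut}) and (\ref{est}), and has $U(-\infty)=1$ as before. With $h=(1-\beta)f(U)$, it satisfies
\begin{equation}
w=R^cv,\qquad v=(q+V)w+N-s\phi-h,\qquad v(0)=0 .
\label{w}
\end{equation}
If $f(\epsilon)>0$, then $qU+\beta f(U)$ is a limit of nonincreasing functions. Its image $U$ under $R^c$ is then strictly decreasing, so $\{U=\epsilon\}$ is a single point.

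It remains to find $U(+\infty)$ when $r<0$. If $\mathbb E|X_1|<\infty$, then $Y_t\to+\infty$. The reaction is nonpositive beyond some $x_1$ independent of $n$, so Dynkin's formula gives
\[
U_n(x)\le\mathbb P\big(x+\inf_t(X_t+c_0t/2)\le x_1\big).
\]
Hence $U(+\infty)=0$.

If $\mathbb E|X_1|=\infty$, then $\limsup|X_t|/t=\infty$. By symmetry and the zero--one law, $\inf_tY_t=-\infty$. The process $U(x+Y_t)$ is a martingale until $x+Y_t$ enters the half line $\{U\ge\epsilon\}$, so $U\ge\epsilon$ everywhere. A limit above $\epsilon$ would be a positive zero of $f$ of size $O(\epsilon)$, which is impossible. Thus $U(+\infty)=\epsilon$. This proves Theorem 1, with $\delta c=s$.

\subsection{An identity for the shift}

The following identity takes the place of the Feynman--Hellmann formula of \cite{BDH}. Let $m$ be the measure $-dU$. Subtracting the equations for $U$ and $U_0$ gives
\[
w=R[(q+V)w+N-h-sm].
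\]
Multiply by $(q+V)\psi$, integrate, and use $R^*[(q+V)\psi]=\psi$. The terms in $w$ cancel, and
\[
s\int\psi\,dm=\int\psi\,(N-h)\,dx .
\]
As $\epsilon\to0$, $m\to\phi\,dx$ weakly. If $r\le0$, $\psi$ is bounded. If $r>0$, then $\psi\le C(1+e^{\nu x})$ and $m((x,\infty))\le Ce^{-\theta x}$. In either case $\int\psi\,dm\to1$, so
\begin{equation}
(1+o(1))\,\delta c=-\int\psi h\,dx+O\Big(\int\psi w^2dx\Big).
\label{FH}
\end{equation}

\subsection{Exponential tails}

We prove Theorem 2. By (\ref{est}) the error term in (\ref{FH}) is $O(\eta^2)$. By the choice of $\theta$, this is $o(|f(\epsilon)|\epsilon^\lambda)$.

Lemma 3 gives $U_0(x_\epsilon+x)/\epsilon\to e^{-\mu x}$, and (\ref{est}) gives $|w(x_\epsilon+x)|\le C|f(\epsilon)|e^{-\theta x}$. Since $U$ is monotone, $h(x_\epsilon+x)$ vanishes for $x\le-C$. Elsewhere it is bounded by $C|f(\epsilon)|e^{-\theta x}$. Also $\psi(x_\epsilon+x)\sim K\epsilon^\lambda e^{\nu x}$ uniformly on $x\ge-C$. As $\theta>\nu$, we may pass to the limit in $\int\psi h$.

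If $r=0$, then $U(x_\epsilon+x)/\epsilon\to e^{-\mu x}$. Hence $h(x_\epsilon+x)/f(\epsilon)\to e^{-p\mu x}\Theta(x)$, which proves (ii).

Let $r\ne0$. Translate (\ref{w}) by $x_\epsilon$ and divide by $\epsilon$. All terms are $O(e^{-\theta x})$, and those containing $N$, $s\phi$ and $V-r$ tend to zero locally. Along a subsequence, $\beta(x_\epsilon+\cdot)$ converges weakly$^*$ and $U(x_\epsilon+\cdot)/\epsilon$ converges locally uniformly to a nonincreasing $W$. By (\ref{green}),
\begin{equation}
W=e^{-\mu x}+Z,\qquad Z=-rG[(1-\beta)W],\qquad |Z|\le Ce^{-\theta x},
\label{lim}
\end{equation}
with $\beta=1$ on $\{W>1\}$ and $\beta=0$ on $\{W<1\}$. Along this subsequence, (\ref{FH}) shows that $\delta c/\epsilon^{1+\lambda}\to-KIr$, with $I$ as in (\ref{I}). It remains to identify $I$.

\emph{The half line problem.} Suppose that, for some $\sigma_1\in\Sigma$,
\begin{equation}
W_*=e^{-\mu x}+Z_*,\qquad Z_*=-rG[W_*\Theta],\qquad |Z_*|\le Ce^{-\sigma_1x}.
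\label{half}
\end{equation}
We solve this by the Wiener--Hopf method \cite{N}. Subscripts $\pm$ now denote restriction to $\pm x>0$. For ${\rm Re}\,z\in\Sigma$ below $\sigma_1$ we have $\hat Z_*=r\hat W_{*+}/\Delta$, that is,
\[
\frac{\Delta_0}{\Delta}\,\hat W_{*+}=\frac1{\mu-z}-\hat Z_{*-}.
\]
Let $E_L$ and $E_R$ be the function (\ref{WH}) to the left and to the right of the contour. Since $\ln(\Delta/\Delta_0)=O(1/|z|)$, moving the contour extends them to bounded analytic functions on overlapping half planes. They vanish as $|{\rm Re}\,z|\to\infty$, and $E_L-E_R=\ln(\Delta/\Delta_0)$ on the overlap. Hence
\[
e^{-E_L}\hat W_{*+}-\frac{e^{-E(\mu)}}{\mu-z}=\frac{e^{-E_R}-e^{-E(\mu)}}{\mu-z}-e^{-E_R}\hat Z_{*-}.
\]
The left side is bounded and analytic in a left half plane, and the right side in an overlapping right half plane. By Liouville's theorem both are constant, and the constant is zero.

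Multiplying by $-z$ and letting $z\to-\infty$ gives $W_*(0)=e^{-E(\mu)}$. So $P=W_*/W_*(0)$ satisfies
\begin{equation}
\hat P_+=\frac{e^{E_L(z)}}{\mu-z}\quad({\rm Re}\,z<\sigma_1),\qquad
\hat P_-=\frac{e^{E_R(z)}}{z-\mu}\quad({\rm Re}\,z>\mu).
\label{P}
\end{equation}

Suppose now that in (\ref{lim}) we have $\beta=\Theta(\xi-x)$ for some $\xi$. Then $W(\xi)=1$, and $e^{\mu\xi}W(\xi+\cdot)$ solves (\ref{half}), provided that the bound there holds. It follows that $e^{-\mu\xi}=e^{E(\mu)}$ and $W(\xi+\cdot)=P$, so
\[
I=e^{\nu\xi}\hat P_+(\nu)=I_* .
\]

\emph{Pushed fronts.} If $r>0$, then $\theta\in\Sigma$, so the bound in (\ref{half}) holds. The function $(q+r\beta)W$ is a limit of nonincreasing functions. Hence $W=R[(q+r\beta)W]$ is strictly decreasing, and $\beta$ is a step. Every subsequence gives $I=I_*$, which proves (i).

\emph{Bistable fronts.} Let $r<0$ and $\sigma\in\Sigma$. On $x>x_\epsilon$,
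\[
L_cw=f(U_0)+s\phi-\beta f(U)\ge-C\epsilon e^{-\sigma(x-x_\epsilon)} .
\]
There the function $\zeta=\min(1,e^{-\sigma(x-x_\epsilon)})$ satisfies $L_c\zeta\le\frac12\Delta_0(\sigma)\zeta$. Since $|w|\le C\epsilon$, Lemma 1(a) gives $w\le C'\epsilon\zeta$. Hence $0\le Z\le C'e^{-\sigma x}$. So $W$ solves (\ref{inner}) and $I>0$.

Every solution of (\ref{inner}) satisfies (\ref{lim}), so its $Z$ vanishes at $-\infty$. The difference of two solutions therefore vanishes at both ends. On $\{W_1<W_2\}$ we have
\[
L_{c_0}(W_1-W_2)=|r|(\beta_1W_1-\beta_2W_2)\le0 .
\]
By Lemma 1(a) and symmetry, $W$ is unique. The equation then determines $\beta W$, and (\ref{I}) follows.

We turn to the threshold. By Frullani's integral, the measure in (\ref{S}) has transform $\ln(\Delta/\Delta_0)$. So it does have a density, with $e^{\sigma x}k\in L^1\cap L^2$, and $E_L=\hat k_+$, $E_R=-\hat k_-$. Problem (\ref{half}) has a positive solution by contraction, because $r/\Delta(\sigma)<1$. Its $Z_*$ is bounded and vanishes at both ends.

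Put $H=P'+\mu P$. By (\ref{P}), the parts of $H$ on the two half lines have transforms $e^{\hat k_+}-1$ and $1-e^{-\hat k_-}$. Expand the exponentials. The convolution powers of $k_\pm$ of order two or more are continuous and vanish at $0$, and their series converge locally uniformly. Hence $H-k$ is continuous and vanishes at $0$.

If $W$ has no plateau at height $1$, it is a translate of $P$. Then $P'\le0$, so $H\le\mu P$, and letting $x\to0$ gives $S\le\mu$.

Conversely, suppose $S\le\mu$, and let $H_\delta$ be a mollification of $H$ of radius $\delta$. It vanishes at infinity and satisfies $L_{c_0}H_\delta=|r|\Theta(-x)H_\delta$ for $|x|>\delta$. By Lemma 1(a),
\[
H_\delta\le\max\Big(0,\ \max_{|x|\le\delta}H_\delta\Big).
\]
Letting $\delta\to0$ gives $H\le S\le\mu$. Thus $(e^{\mu x}(P-1))'=e^{\mu x}(H-\mu)\le0$, so $P\ge1$ for $x<0$ and $P\le1$ for $x>0$. A translate of $P$ then solves (\ref{inner}) with $\beta$ a step. By uniqueness $I=I_*$, which completes the proof of Theorem 2.

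\subsection{Subexponential tails}

We prove Theorem 3. By (\ref{est}), $w/\epsilon$ and $s/\epsilon$ are bounded, and $h$ vanishes on any given compact set for small $\epsilon$. By (\ref{w}), every local limit of $(v,s)/\epsilon$ lies in the kernel of $T$. So $w/\epsilon\to0$ locally. Since $\psi\in L^1$, the error term in (\ref{FH}) is $o(\epsilon^2)$.

Take $\epsilon_n\to0$ and points $x_n$ with $U_0(x_n)/\epsilon_n\to t\in(0,\infty)$. By Lemma 3, $U_0(x_n+\cdot)/\epsilon_n\to t$ locally uniformly. By (\ref{w}), along a subsequence $\beta(x_n+\cdot)$ converges weakly$^*$, and $U(x_n+\cdot)/\epsilon_n$ tends to a bounded nonincreasing $W$ with
\[
L_{c_0}W=|r|(\beta W-t).
\]
Under translation to $\pm\infty$ the left side tends weakly to zero, so $\beta W$ tends weakly to $t$. Since $\beta=0$ where $W<1$ and $\beta=1$ where $W>1$, both limits of $W$ equal $\max(1,t)$. Therefore
\[
W\equiv\max(1,t),\qquad\beta\equiv\min(1,t).
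\]

Fix a small $\delta>0$. Taking $t=1+\delta$ shows that $h=0$ on $\{U_0\ge(1+\delta)\epsilon\}$ for small $\epsilon$.

If $t<1$, then $U(x_n)=\epsilon_n$ for large $n$, since otherwise the limit $\beta$ would be $0$ or $1$ on a half line. So $U$ has a plateau at height $\epsilon$ which contains $\{\delta\epsilon\le U_0\le(1-\delta)\epsilon\}$. In the interior of the plateau, (\ref{cut}) reads
\[
|f(\epsilon)|\,\beta(x)=\int[U(x+y)-\epsilon]\,J(dy),
\]
so $\beta$ is nonincreasing there. Its weak convergence then implies $\beta(x_n)\to t$. Consequently
\[
-h=|r|(\epsilon-U_0)+o(\epsilon)\quad\mbox{uniformly on }\{\delta\epsilon\le U_0\le(1-\delta)\epsilon\}.
\]

By Lemma 3, the integral of $\psi$ over $\{U_0\le t\epsilon\}$ is asymptotic to $Mt\epsilon$ for each $t>0$. Since $|h|\le C\epsilon$, the rest of the support of $h$ contributes $O(\delta\epsilon^2)$. Letting $\epsilon\to0$ and then $\delta\to0$ gives
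\[
-\int\psi h\,dx\sim M|r|\epsilon^2\int_0^1(1-t)\,dt=\tfrac12M|r|\epsilon^2 .
\]
With (\ref{FH}), this proves Theorem 3.

\section{Examples}

\emph{Ordinary diffusion.} For $L=\partial_x^2$ we have $\mu+\nu=c_0$ and $\psi\propto e^{c_0x}\phi$. The factors are $e^{E_L}=(z-\mu)/(z-c_0)$ and $e^{E_R}=z/(z-\nu)$, so
\[
I_*=\frac{1}{\mu(1+\lambda)^{\lambda}} .
\]
For $r<0$ one finds $S=|\nu|<\mu$, so the closed form always applies.

Take $f=u(1-u)(u-a)$ with $0<|a|<1/2$. Then $U_0=(1+e^{x/\sqrt2})^{-1}$ and $\lambda=2a$, and Theorem 2 gives
\[
\delta c\sim\frac{6\sqrt2\,a}{\Gamma(1+2a)\Gamma(3-2a)}\,\frac{\epsilon^{1+2a}}{(1+2a)^{2a}} .
\]
For $a=0$ it gives $\delta c\sim-3\epsilon^2/\sqrt2$. These values agree with \cite{DPK,P,BD14}.

\emph{An exponential kernel.} Let $D=0$ and $J(dy)=\frac12e^{-|y|}dy$, so that $\Lambda=z^2/(1-z^2)$. Let $\nu'<-1$ be the third root of $c_0z^3+(1-r)z^2-c_0z+r$, and let $\gamma$ be the positive root of $c_0z^2+z-c_0$. Then
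\[
e^{E_L}=\frac{z-\mu}{z-\gamma},\qquad e^{E_R}=\frac{z(z+1/\gamma)}{(z-\nu)(z-\nu')},\qquad
I_*=\frac1{\gamma-\nu}\left[\frac{\mu(\mu+1/\gamma)}{(\mu-\nu)(\mu-\nu')}\right]^\lambda .
\]
For $r<0$, the behavior of $E_L$ and $E_R$ at infinity gives $k(0^+)=\mu-\gamma$ and $k(0^-)=\mu-\gamma+|r|/c_0$. So $I=I_*$ when $|r|\le c_0\gamma$, and $W$ has a plateau when $|r|>c_0\gamma$.

\emph{L\'evy flights.} Let $L=-(-\partial_x^2)^{1/2}$ and
\[
f(u)=\frac1\pi\sin\pi u\,(c_0\sin\pi u-\cos\pi u),
\]
which is bistable with $r=-1$. The front is the Peierls--Nabarro profile of dislocation theory, $U_0=\frac12-\frac1\pi\arctan x$. It satisfies $LU_0=x\phi$ and $f(U_0)=(c_0-x)\phi$. We have
\[
(L_{c_0}+V)1=-1+2\pi(1+c_0x)\phi,\qquad (L_{c_0}+V)(x\phi)=(c_0-x)\phi ,
\]
where the second identity follows by rescaling $x$ in the equation for $U_0$. Both right sides are orthogonal to $\psi$. Hence $\int x\phi\psi\,dx=c_0$ and $M=2\pi(1+c_0^2)$, and Theorem 3 gives
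\[
\delta c\sim\pi(1+c_0^2)\,\epsilon^2 .
\]

\section{Summary}

We have obtained the leading term of the shift in the speed, with its coefficient, for pushed and bistable fronts with symmetric nonlocal dispersal. The adjoint function $\psi$ replaces the optimal trial function of the variational method, and a Wiener--Hopf factorization replaces the matching of two exponentials.

Jumps produce two effects that are absent for ordinary diffusion. An advancing bistable front can develop a plateau at the level of the cutoff. For subexponential jumps this plateau determines the shift, which is quadratic in $\epsilon$ for all such kernels.

When $S>\mu$ the coefficient $I$ is determined by (\ref{inner}), but we have no closed form for it. We have not treated standing fronts, tails satisfying neither (E) nor (S), or subexponential tails with $f'(0)=0$.

\end{document}
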